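\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,amsthm,bm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\scrK}{\mathscr{K}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bx}{\bm{x}}
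\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bl}{\bm{\ell}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\balpha}{\bm{\alpha}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\bdelta}{\bm{\delta}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bzeta}{\bm{\zeta}}
\newcommand{\ol}{\mathrm{OL}}
\newcommand{\cl}{\mathrm{CL}}
\newcommand{\mf}{\mathrm{MF}}
\newcommand{\dis}{\mathrm{disp}}
\newcommand{\diag}{D_{\mathrm{diag}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of convergence for displacement monotone MFGC]{A short proof of quantitative convergence for displacement monotone Mean Field Games of Controls}
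\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jackson and M\'esz\'aros on the rate of convergence of open and closed-loop Nash equilibria in {\it displacement monotone} Mean Field Games of Controls, with non-separable Hamiltonians and common noise. The main observation is that the {\it costs of the open-loop equilibrium} solve the closed-loop Nash system up to a small error. One application of the linear maximum principle then controls the gap between the two equilibria. The Nash system is never differentiated, and no bound on the second derivatives of its solutions is assumed or proved. The open-loop and mean field equilibria are obtained as zeros of strongly monotone maps on spaces of controls, so that no regularity theory is needed for the fixed-point equation on the space of measures. All the rates of the original theorem are recovered.
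\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the large population limit of stochastic differential games in which the players interact through both their states and their controls. The limiting models are called {\it Mean Field Games of Controls} (MFGC), and extend the Mean Field Games (MFGs) of Lasry--Lions \cite{LL} and Huang--Malham\'e--Caines \cite{HMC}.

For displacement monotone data, Jackson and M\'esz\'aros \cite{JM} proved that open-loop and closed-loop equilibria both converge, with explicit rates and globally in time. Their proof rests on a study of the fixed-point maps created by the interaction through the controls, and on a bootstrap argument for the derivatives of the $N$-player Nash system. Our purpose is to prove the same theorem by a much shorter route. We first describe the games and state the theorem, then discuss earlier work, and finally explain the argument.

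\subsection{Mean Field Games of Controls}
Fix a horizon $T>0$, a common noise intensity $\sigma_0\ge0$, an initial law $m\in\cP_2(\R^d)$, and costs
\[
L:\R^d\times\R^d\times\cP_2(\R^d\times\R^d)\to\R,\qquad G:\R^d\times\cP_2(\R^d)\to\R .
\]
The Hamiltonian is $H(x,p,\mu):=\sup_{a}\{-a\cdot p-L(x,a,\mu)\}$. As $L$ will be uniformly convex in $a$,
\begin{equation}\label{legendre}
D_aL(x,a,\mu)+p=0\iff a=-D_pH(x,p,\mu),\qquad\text{and then } D_xH(x,p,\mu)=-D_xL(x,a,\mu).
\end{equation}
We write every system in terms of $L$. The Hamiltonian forms in \cite{JM} are equivalent, by \eqref{legendre} and Remark \ref{rmk.Phi}.

For $\bx,\ba\in(\R^d)^N$, let $m^N_{\bx,\ba}:=\frac1N\sum_j\delta_{(x^j,a^j)}$ and $m^{N,-i}_{\bx,\ba}:=\frac1{N-1}\sum_{j\ne i}\delta_{(x^j,a^j)}$, and similarly for $\bx$ alone. Set
\[
\ell^i(\bx,\ba):=L\big(x^i,a^i,m^{N,-i}_{\bx,\ba}\big),\qquad g^i(\bx):=G\big(x^i,m^{N,-i}_{\bx}\big).
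\]
The derivatives in the player's own variables are $\ell^i_x:=D_{x^i}\ell^i$, $\ell^i_a:=D_{a^i}\ell^i$ and $g^i_x:=D_{x^i}g^i$. Bold symbols denote $N$-tuples, for instance $\bl_a=(\ell^1_a,\dots,\ell^N_a)$. We usually omit $N$ from the notation.

\medskip\noindent
\textbf{The open-loop $N$-player game.} Let $\xi^1,\dots,\xi^N$ be i.i.d.\ with law $m$, let $W^0,\dots,W^N$ be independent Brownian motions, and put $B^i:=\sqrt2\,W^i+\sqrt{2\sigma_0}\,W^0$. Player $i$ picks a square-integrable progressive process $\alpha^i$, moves according to $dX^i_t=\alpha^i_tdt+dB^i_t$ from $X_0^i=\xi^i$, and pays
\begin{equation}\label{cost}
\E\bigg[\int_0^T\ell^i(\bX_t,\balpha_t)\,dt+g^i(\bX_T)\bigg].
\end{equation}
The first order conditions for a Nash equilibrium form the Pontryagin system
\begin{equation}\label{pontN}
\begin{cases}
d\bX_t=\balpha_t\,dt+d\bB_t,&\bX_0=\bxi,\\
d\bY_t=-\bl_x(\bX_t,\balpha_t)\,dt+\sum_{j=0}^N\bm Z^j_t\,dW^j_t,\quad&\bY_T=\bg_x(\bX_T),\\
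\bl_a(\bX_t,\balpha_t)+\bY_t=0.
\end{cases}
\end{equation}
For large $N$ it has a unique square-integrable solution (Proposition \ref{prop.stab}). As in \cite{JM}, $(\bX^\ol,\balpha^\ol)$ denotes the state and control of this solution.

\medskip\noindent
\textbf{The closed-loop $N$-player game.} Here the controls in \eqref{cost} are functions of $(t,\bX_t)$. For large $N$, the equation
\begin{equation}\label{def.aN}
\bl_a(\bx,\ba)+\bp=0,\qquad\text{that is,}\qquad a^i=-D_pH\big(x^i,p^i,m^{N,-i}_{\bx,\ba}\big)\ \text{ for all } i,
\end{equation}
has a unique solution $\ba=\ba^N(\bx,\bp)$ (Lemma \ref{lem.aN}). Let $\scrD:=\sum_j\tr D_{jj}+\sigma_0\sum_{j,k}\tr D_{jk}$ be the generator of $\bB$, and let $\diag\bu:=(D_1u^1,\dots,D_Nu^N)$. The Nash system is
\begin{equation}\label{nash}
\partial_tu^i+\scrD u^i+\hat\ba\cdot Du^i+\ell^i(\bx,\hat\ba)=0,\qquad u^i(T,\cdot)=g^i,\qquad \hat\ba(t,\bx):=\ba^N\big(\bx,\diag\bu(t,\bx)\big).
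\end{equation}
A function is called {\it classical} if it is continuous on $[0,T]\times(\R^d)^N$ and $C^{1,2}$ on $[0,T)\times(\R^d)^N$.

\begin{definition}\label{def.adm}
A classical solution $\bu$ of \eqref{nash} is {\it admissible} if $|D\bu(t,\bx)|/(1+|\bx|)$ is bounded. The bound may depend on $N$ and on $\bu$.
\end{definition}

In \cite{JM}, admissible solutions are the exchangeable classical solutions with bounded second spatial derivatives. These satisfy Definition \ref{def.adm}: $\bu$ is bounded on compact sets, so Taylor's formula bounds $D\bu(t,0)$ uniformly in $t$. For admissible $\bu$, the feedback $\hat\ba$ has linear growth and is locally Lipschitz in $\bx$ for $t<T$. The closed-loop equilibrium is then given by
\[
d\bX^\cl_t=\balpha^\cl_t\,dt+d\bB_t,\qquad \balpha^\cl_t=\hat\ba(t,\bX^\cl_t),\qquad\bX^\cl_0=\bxi.
\]

\medskip\noindent
\textbf{The mean field game.} A representative player is driven by $(\xi,W,W^0)=(\xi^1,W^1,W^0)$ and minimizes $\E[\int_0^TL(X_t,\alpha_t,\mu_t)dt+G(X_T,\mu^x_T)]$, where $\mu^x$ is the first marginal of $\mu$. At equilibrium $\mu_t=\cL^0(X_t,\alpha_t)$, the conditional law given $W^0$. The first order conditions are now
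\begin{equation}\label{pontMF}
\begin{cases}
dX_t=\alpha_t\,dt+\sqrt2\,dW_t+\sqrt{2\sigma_0}\,dW^0_t,&X_0=\xi,\\
dY_t=-D_xL(X_t,\alpha_t,\mu_t)\,dt+Z_t\,dW_t+Z^0_t\,dW^0_t,\quad&Y_T=D_xG(X_T,\mu_T^x),\\
D_aL(X_t,\alpha_t,\mu_t)+Y_t=0,&\mu_t=\cL^0(X_t,\alpha_t).
\end{cases}
\end{equation}
This system has a unique square-integrable solution (Proposition \ref{prop.MF}). We write $(X^{\mf,i},\alpha^{\mf,i})$ for the copy of $(X,\alpha)$ driven by $(\xi^i,W^i,W^0)$.

\subsection{The main convergence result}
The hypotheses are those of \cite{JM}, without a coercivity condition that we do not need. We write $\bd_q$ for the $q$-Wasserstein distance.

\begin{assumption}\label{assump.reg}
The functions $L,G$ are fully $C^2$ (see \cite[Section 5.6.2]{CD}) with bounded second derivatives, $D_\mu L$ and $D_\mu G$ are bounded, and $D_{aa}L\ge cI$ for some $c>0$. The flat derivatives $\frac{\delta}{\delta m}D_xL$, $\frac{\delta}{\delta m}D_aL$ and $\frac{\delta}{\delta m}D_xG$ are Lipschitz in all their arguments, measures being metrized by $\bd_1$.
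\end{assumption}

In particular $L$ and $G$ are $\bd_1$-Lipschitz in the measure, and $D_xL$, $D_aL$, $D_xG$ are Lipschitz in all their arguments, again with $\bd_1$.

\begin{assumption}\label{assump.mon}
There are $\rC_{L,a}>0$ and $\rC_{L,x},\rC_G\ge0$, with $\rC_\dis:=\rC_{L,a}-T\rC_G-\frac{T^2}2\rC_{L,x}>0$, such that the following holds. For all square-integrable random vectors $U=(X,\alpha)$ and $U'=(X',\alpha')$,
\begin{align*}
\E\Big[\big(D_{(x,a)}L(U',\cL(U'))-D_{(x,a)}L(U,\cL(U))\big)\cdot(U'-U)\Big]&\ge\rC_{L,a}\E|\alpha'-\alpha|^2-\rC_{L,x}\E|X'-X|^2,\\
\E\Big[\big(D_xG(X',\cL(X'))-D_xG(X,\cL(X))\big)\cdot(X'-X)\Big]&\ge-\rC_G\E|X'-X|^2 .
\end{align*}
\end{assumption}

Let $\mu^{\ol}_t:=m^N_{\bX^\ol_t,\balpha^\ol_t}$ and $\mu^{\cl}_t:=m^N_{\bX^\cl_t,\balpha^\cl_t}$, with first marginals $\mu_t^{\ol,x}$ and $\mu_t^{\cl,x}$. Define
\[
r_d(N):=\begin{cases}N^{-1/2}&d<4,\\N^{-1/2}\log(1+N)&d=4,\\N^{-2/d}&d>4,\end{cases}
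\]
which is the rate denoted by $r_{d,p}(N)$ in \cite{JM}. We prove the main theorem of that paper in the following form.

\begin{theorem}\label{thm.main}
Suppose that Assumptions \ref{assump.reg} and \ref{assump.mon} hold, and that $m\in\cP_p(\R^d)$ with $p>4$. There are constants $C$ and $N_0$ such that the following is true for every $N\ge N_0$.
\begin{itemize}
\item The open-loop equilibrium satisfies
\begin{gather}
\E\bigg[\sup_{0\le t\le T}|\bX^\ol_t-\bX^\mf_t|^2+\int_0^T|\balpha^\ol_t-\balpha^\mf_t|^2dt\bigg]\le CNr_d(N),\label{est1}\\
\sup_{0\le t\le T}\E\big[\bd_2^2(\mu^x_t,\mu^{\ol,x}_t)\big]+\E\int_0^T\bd_2^2(\mu_t,\mu^\ol_t)\,dt\le Cr_d(N).\label{est2}
\end{gather}
\item For every admissible solution of \eqref{nash}, the closed-loop equilibrium satisfies
\begin{gather}
\E\bigg[\sup_{0\le t\le T}|\bX^\cl_t-\bX^\ol_t|^2+\int_0^T|\balpha^\cl_t-\balpha^\ol_t|^2dt\bigg]\le\frac CN,\label{est3}\\
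\sup_{0\le t\le T}\E\big[\bd_2^2(\mu^x_t,\mu^{\cl,x}_t)\big]+\E\int_0^T\bd_2^2(\mu_t,\mu^\cl_t)\,dt\le Cr_d(N).\label{est4}
\end{gather}
\end{itemize}
\end{theorem}

\subsection{Context and related literature}
We concentrate on quantitative results. For qualitative ones, obtained by compactness, see \cite{Lac,Dje}.

\medskip\noindent
\textbf{Standard MFGs.} Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} obtained rates for closed-loop equilibria by projecting a smooth solution of the master equation. The projections almost solve the Nash system. One squares their difference with the true solution, and the idiosyncratic noise controls the gradient of this difference. Delarue, Lacker and Ramanan \cite{DLR} adapted the method to quadratic Hamiltonians, assuming uniformly bounded value functions. We borrow this comparison of value functions, with a different approximate solution.

For open-loop equilibria, Jackson and Tangpi \cite{JT} combined displacement monotonicity with a synchronous coupling of the Pontryagin systems. Cirant and Redaelli \cite{CR} reached closed-loop equilibria without the master equation, through dimension-free derivative estimates on the Nash system. Cirant, Jackson and Redaelli \cite{CJR} obtained such estimates by treating the differentiated Nash system as a perturbation of the open-loop system. The plan of comparing the closed-loop equilibrium with the open-loop one comes from these works. Linear-quadratic games are studied in \cite{CJ,Red}.

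\medskip\noindent
\textbf{MFGC.} The first rates were proved in \cite{LT,PT}, under smallness or dissipativity conditions. Theorem \ref{thm.main} is due to \cite{JM}, whose closed-loop argument extends that of \cite{CJR}. The sequel \cite{JM2} carries the derivative estimates to higher order and solves the master equation for $C^5$ data. Open-loop equilibria with controlled volatility are treated in \cite{BH}, and distributed equilibria in \cite{LM}. To our knowledge, the open-loop costs have not been used before as an approximate solution of the Nash system.

\subsection{Proof strategy and novelties}
We regard \eqref{pontN} as an equation $\bA(\bxi,\balpha)=0$ for the control. Displacement monotonicity makes $\bA$ strongly monotone, uniformly in $N$. This is Rosen's condition for games \cite{Ros}, and the computation behind it is the one used for monotone forward-backward equations in \cite{PW,JT,JM}. Existence, uniqueness and stability then follow from the contraction principle. Inserting the mean field controls into $\bA$ gives open-loop convergence. The fixed-point map on measures plays no role.

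The main novelty is the closed-loop argument. Let $\bar u^i(t,\bx)$ be the cost of player $i$ in the open-loop equilibrium started from $(t,\bx)$, and let $\bv(t,\bx)$ be the initial value of $\bY$. In general $D_i\bar u^i\ne v^i$, because the opponents' controls depend on $x^i$ (see also \cite{CZ}). Monotonicity shows, however, that displacing one player produces a total response of order one, summed over all the players. Each opponent has weight $O(1/N)$ in $\ell^i$ and $g^i$, so
\[
D_j\bar u^i=\mathbf 1_{i=j}\,v^i+O(1/N).
\]
This makes $\bar\bu$ an approximate solution of \eqref{nash}. We deduce that $|\bu-\bar\bu|^2$ satisfies a {\it linear} parabolic inequality with a source of size $1/N$. The potential in this inequality is not controlled uniformly in $N$, but it has quadratic growth, which is all that the maximum principle requires. This single comparison replaces the derivative estimates and the bootstrap of \cite{JM}.

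One further point is needed for the stated rate. Since $\mu_t$ is a measure on $\R^{2d}$, the estimates of \cite{FG} give only $r_{2d}(N)$ when applied to it directly. Exchanging two players shows that $\mu_t$ lives on a Lipschitz graph. This yields both the rate $r_d(N)$ and the necessary moment bound.

\subsection{Outline of the paper}
Section \ref{sec.prelim} fixes notation and recalls two classical results. Section \ref{sec.fixed} treats the finite-dimensional coefficients and the map $\ba^N$. The open-loop estimates are proved in Section \ref{sec.ol} and the closed-loop estimates in Section \ref{sec.cl}. The appendices contain the well-posedness of \eqref{pontMF} and two standard facts about linear parabolic equations. No result of \cite{JM} is used without proof.

\section{Notation and preliminaries}\label{sec.prelim}

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm, which is never normalized by $N$, and $|\bz|_1:=\sum_j|z^j|\le\sqrt N|\bz|$. The norm of $L^2(\Omega^N)$ is $\|\cdot\|_2$, and $M_q(\rho):=(\int|y|^q\rho(dy))^{1/q}$. The symbol $\Delta$ always denotes a primed quantity minus the unprimed one.

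Assumptions \ref{assump.reg} and \ref{assump.mon} are in force from now on, and $N$ is larger than a threshold depending only on $d,T,L,G$. Constants $C$ depend only on $d,T,L,G$, and also on $\sigma_0,m,p$ where the rate $r_d$ is concerned. Constants $C_N$ may depend on $N$ and $\sigma_0$.

\subsection{Probabilistic set-up}
Let $\cC:=C([0,T];\R^d)$, with Wiener measure $\mathbb W$. The variables $\xi^1,\dots,\xi^N$ and $W^0,\dots,W^N$ are the coordinates of $\Omega^N:=(\R^d)^N\times\cC^{N+1}$ under $m^{\otimes N}\otimes\mathbb W^{\otimes(N+1)}$. They generate the augmented filtration $\bbF^N=(\cF^N_t)$. The system \eqref{pontMF} is posed on $\Omega^1$, where conditioning on $W^0$ amounts to freezing that coordinate. Its solution is a functional of $(\xi,W,W^0)$, and evaluating it at $(\xi^i,W^i,W^0)$ defines the $i$-th copy on $\Omega^N$. Given $W^0$, the pairs $(X_t^{\mf,i},\alpha_t^{\mf,i})$ are i.i.d.\ with law $\mu_t$.

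\subsection{Two classical results}
The first goes back to Zarantonello \cite{Zar}.

\begin{lemma}\label{lem.zar}
Let $A$ be a Lipschitz map of a Hilbert space into itself, with $\langle A(h')-A(h),h'-h\rangle\ge c\|h'-h\|^2$ for some $c>0$. Then $A$ has a unique zero $h^*$, and $c\|h-h^*\|\le\|A(h)\|$ for all $h$. Every closed subspace that $A$ maps into itself contains $h^*$.
\end{lemma}

\begin{proof}
If $M$ is a Lipschitz constant of $A$, then $h\mapsto h-cM^{-2}A(h)$ is a contraction, and it preserves any such subspace. The estimate follows from the Cauchy--Schwarz inequality.
\end{proof}

The second concerns the empirical measure $\rho_n$ of $n$ independent samples from a law $\rho$. If $\rho\in\cP_2(\R^k)$, then
\begin{equation}\label{lln}
\E\,\bd_2^2(\rho,\rho_n)\le4M_2(\rho)^2\qquad\text{and}\qquad\lim_{n\to\infty}\E\,\bd_2^2(\rho,\rho_n)=0,
\end{equation}
see \cite[Section 5.1.2]{CD}. If $\rho\in\cP_p(\R^d)$ with $p>4$, then \cite[Theorem 1]{FG} gives
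\begin{equation}\label{fg}
\E\,\bd_2^2(\rho,\rho_n)\le C(d,p)\,M_p(\rho)^2\,r_d(n).
\end{equation}

\section{The coefficients and the fixed-point maps}\label{sec.fixed}

We write $z^i=(x^i,a^i)$, $\bz=(\bx,\ba)$ and $\ell^i_z=(\ell^i_x,\ell^i_a)$. The monotonicity statement in the next lemma, and the argument for it, are from \cite[Section 3]{JM}.

\begin{lemma}\label{lem.coeff}
For all $\bz,\bz'$ and all $i$,
\begin{align}
|\Delta\ell^i_z|&\le C\big(|\Delta z^i|+\tfrac1N|\Delta\bz|_1\big),\label{lip}\\
|\Delta\ell^i-\ell^i_z(\bz)\cdot\Delta z^i|&\le C\big(|\Delta z^i|^2+\tfrac1N|\Delta\bz|_1\big).\label{taylor}
\end{align}
The same bounds hold with $(g^i,g^i_x,\bx)$ in place of $(\ell^i,\ell_z^i,\bz)$. Moreover,
\begin{equation}\label{mon}
\Delta\bl_z\cdot\Delta\bz\ge\big(\rC_{L,a}-\tfrac CN\big)|\Delta\ba|^2-\big(\rC_{L,x}+\tfrac CN\big)|\Delta\bx|^2,\qquad
\Delta\bg_x\cdot\Delta\bx\ge-\big(\rC_G+\tfrac CN\big)|\Delta\bx|^2 .
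\end{equation}
\end{lemma}

\begin{proof}
We treat $\ell^i$, the proof for $g^i$ being the same. Since $\bd_1(m^{N,-i}_{\bz},m^{N,-i}_{\bz'})\le\frac2N|\Delta\bz|_1$, we have \eqref{lip}. For \eqref{taylor}, first change the measure, using that $L$ is $\bd_1$-Lipschitz, and then apply Taylor's formula in $z^i$.

Let $F:=D_{(x,a)}L$. Apply Assumption \ref{assump.mon} to $U=z^I$ and $U'=(z')^I$, with $I$ uniform on $\{1,\dots,N\}$. This gives \eqref{mon}, without the terms $C/N$, for the vector field $(F(z^i,m^N_{\bz}))_i$. To compare this field with $\bl_z$, put $\nu_s:=(1-s)m^{N,-i}_{\bz}+s\delta_{z^i}$. Then $\nu_{1/N}=m^N_{\bz}$, so
\[
R^i(\bz):=F(z^i,m^N_{\bz})-\ell^i_z(\bz)=\int_0^{1/N}\frac1{N-1}\sum_{j\ne i}\Big(\frac{\delta F}{\delta m}(z^i,\nu_s,z^i)-\frac{\delta F}{\delta m}(z^i,\nu_s,z^j)\Big)ds .
\]
As $\frac{\delta F}{\delta m}$ is Lipschitz, $|\Delta R^i|\le\frac CN(|\Delta z^i|+\frac1N|\Delta\bz|_1)$. Hence $|\Delta\bm R|\le\frac CN|\Delta\bz|$, and \eqref{mon} follows.
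\end{proof}

Summing the squares of \eqref{lip} shows that $\bl_z$ and $\bg_x$ are Lipschitz, uniformly in $N$. The map $\ba^N$ can therefore be obtained by inverting a monotone map, as in \cite{JM2}.

\begin{lemma}\label{lem.aN}
Equation \eqref{def.aN} has a unique solution $\ba^N(\bx,\bp)$, and $|\Delta\ba^N|\le C(|\Delta\bx|+|\Delta\bp|)$.
\end{lemma}

\begin{proof}
By \eqref{mon}, Lemma \ref{lem.zar} applies to $\ba\mapsto\bl_a(\bx,\ba)+\bp$ with $c=\rC_{L,a}/2$. At $\ba':=\ba^N(\bx',\bp')$, this map equals $\bl_a(\bx,\ba')-\bl_a(\bx',\ba')-\Delta\bp$, which gives the estimate.
\end{proof}

\begin{remark}\label{rmk.Phi}
In \cite{JM}, the system \eqref{pontMF} is written with $\mu_t=\Phi(\cL^0(X_t,Y_t))$, where $\Phi(\nu)$ is the solution $\mu$ of $\mu=\big((x,p)\mapsto(x,-D_pH(x,p,\mu))\big)_\#\nu$. By \eqref{legendre}, such solutions correspond to zeros of the map $\alpha\mapsto D_aL(x,\alpha,\cL(x,\alpha))+p$ on $L^2(\nu;\R^d)$. This map has exactly one zero, by Assumption \ref{assump.mon} and Lemma \ref{lem.zar}. Thus $\Phi$ is well defined and the two formulations agree. We will not use $\Phi$ again.
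\end{remark}

\section{The Pontryagin system and open-loop convergence}\label{sec.ol}

\subsection{Well-posedness and stability}
Fix $t_0\in[0,T]$. Let $\bbH$ be the Hilbert space of $\bbF^N$-progressive, $(\R^d)^N$-valued processes with $\|\balpha\|^2:=\E\int_{t_0}^T|\balpha_t|^2dt<\infty$. We use $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for single components as well. For $\bzeta\in L^2(\cF^N_{t_0})$ and $\balpha\in\bbH$, define
\begin{gather*}
\bX_t:=\bzeta+\int_{t_0}^t\balpha_s\,ds+\bB_t-\bB_{t_0},\qquad
\bY_t:=\E\bigg[\bg_x(\bX_T)+\int_t^T\bl_x(\bX_s,\balpha_s)\,ds\,\Big|\,\cF^N_t\bigg],\\
\bA(\bzeta,\balpha)_t:=\bl_a(\bX_t,\balpha_t)+\bY_t .
\end{gather*}
By martingale representation, solving \eqref{pontN} from $(t_0,\bzeta)$ is the same as solving $\bA(\bzeta,\balpha)=0$.

We record two elementary facts. First, let $\eta_t=h+\int_{t_0}^t\beta_sds$, where $h\in\R^d$ and $\beta$ is square-integrable and progressive. Fubini's theorem and the tower property give
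\begin{equation}\label{duality}
\E\bigg[\int_{t_0}^T\ell^i_z(\bX_t,\balpha_t)\cdot(\eta_t,\beta_t)\,dt+g^i_x(\bX_T)\cdot\eta_T\bigg]=\E[Y^i_{t_0}]\cdot h+\langle A^i(\bzeta,\balpha),\beta\rangle .
\end{equation}
Second, for two pairs $(\bzeta,\balpha)$ and $(\bzeta',\balpha')$, the bound \eqref{lip} and Jensen's inequality give
\begin{equation}\label{Alip}
\|\Delta A^i\|+\|\Delta Y^i_{t_0}\|_2\le C\Big(e^i+\frac1N\sum_je^j\Big),\qquad e^j:=\|\Delta\zeta^j\|_2+\|\Delta\alpha^j\| .
\end{equation}
In particular $\bA$ and $\bY_{t_0}$ are Lipschitz functions of $(\bzeta,\balpha)$, uniformly in $N$ and $t_0$.

\begin{proposition}\label{prop.stab}
The map $\bA(\bzeta,\cdot)$ has a unique zero $\balpha\in\bbH$, and for all $\bbeta\in\bbH$,
\begin{equation}\label{stab}
\|\bbeta-\balpha\|^2\le C\langle\bA(\bzeta,\bbeta),\bbeta-\balpha\rangle,\qquad\text{hence}\qquad\|\bbeta-\balpha\|\le C\|\bA(\bzeta,\bbeta)\| .
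\end{equation}
The solutions started from $(t_0,\bzeta)$ and $(t_0,\bzeta')$ satisfy
\begin{equation}\label{stab.init}
\|\Delta\balpha\|+\|\Delta\bY_{t_0}\|_2\le C\|\Delta\bzeta\|_2 .
\end{equation}
\end{proposition}

\begin{proof}
Take two controls with the same initial condition, so that $\E|\Delta\bX_t|^2\le(t-t_0)\|\Delta\balpha\|^2$. Apply \eqref{duality} to each of them with $h=0$ and $\beta=\Delta\alpha^i$, subtract, and sum over $i$. By \eqref{mon},
\[
\langle\Delta\bA,\Delta\balpha\rangle=\E\bigg[\int_{t_0}^T\Delta\bl_z\cdot(\Delta\bX_t,\Delta\balpha_t)\,dt+\Delta\bg_x\cdot\Delta\bX_T\bigg]\ge\Big(\rC_\dis-\frac CN\Big)\|\Delta\balpha\|^2 .
\]
For large $N$, Lemma \ref{lem.zar} gives the unique zero and \eqref{stab}. If $\balpha'$ is the zero of $\bA(\bzeta',\cdot)$, then $\|\bA(\bzeta,\balpha')\|\le C\|\Delta\bzeta\|_2$ by \eqref{Alip}. So \eqref{stab.init} follows from \eqref{stab} and \eqref{Alip}.
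\end{proof}

\subsection{The feedback form}
Suppose that $\bzeta=\bx$ is deterministic. The controls adapted to the increments of the Brownian motions after $t_0$ form a closed subspace of $\bbH$. These increments are independent of $\cF^N_{t_0}$, so $\bA(\bx,\cdot)$ preserves this subspace, which therefore contains the solution. It follows that $\bY_{t_0}$ is deterministic, and we define
\[
\bv(t_0,\bx):=\bY_{t_0},\qquad\bar\ba(t_0,\bx):=\ba^N\big(\bx,\bv(t_0,\bx)\big).
\]

\begin{lemma}\label{lem.feedback}
The map $\bar\ba$ is locally H\"older continuous on $[0,T]\times(\R^d)^N$. There is $\Lambda$, independent of $N$, such that
\begin{equation}\label{abar}
|\bar\ba(t,\bx')-\bar\ba(t,\bx)|\le\Lambda|\bx'-\bx|,\qquad|\bar a^i(t,\bx)-\bar a^j(t,\bx)|\le\Lambda|x^i-x^j| .
\end{equation}
The solution started from any $(t_0,\bzeta)$ satisfies $\balpha_t=\bar\ba(t,\bX_t)$ almost everywhere.
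\end{lemma}

\begin{proof}
By \eqref{stab.init} and Lemma \ref{lem.aN}, $\bv$ and $\bar\ba$ are Lipschitz in $\bx$, uniformly in $N$ and $t$. Let $\bx'$ be $\bx$ with $x^i$ and $x^j$ exchanged. The system is invariant under relabeling of the players and their noises, so uniqueness gives $\bar a^j(t,\bx)=\bar a^i(t,\bx')$. Since $|\bx'-\bx|=\sqrt2|x^i-x^j|$, we obtain \eqref{abar}.

If $\bzeta$ takes finitely many values, its solution is obtained by pasting those with deterministic initial data, so $\bY_{t_0}=\bv(t_0,\bzeta)$. By \eqref{stab.init}, this extends to all $\bzeta\in L^2(\cF^N_{t_0})$. The restriction of a solution to $[t,T]$ is the solution started from $(t,\bX_t)$. Hence $\bY_t=\bv(t,\bX_t)$ for every $t\ge t_0$.

For the solution started from $(t_0,\bx)$, this implies
\[
\bv(t_0,\bx)-\bv(t,\bx)=\E\bigg[\bv(t,\bX_t)-\bv(t,\bx)+\int_{t_0}^t\bl_x(\bX_s,\balpha_s)\,ds\bigg].
\]
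By \eqref{stab} with $\bbeta=0$, we have $\|\balpha\|\le C_N(1+|\bx|)$. The Cauchy--Schwarz inequality then bounds the right-hand side by $C_N(1+|\bx|)\sqrt{t-t_0}$. So $\bv$ and $\bar\ba$ are locally H\"older. Finally, $\bA(\bzeta,\balpha)=0$ means that $\balpha_t=\ba^N(\bX_t,\bY_t)=\bar\ba(t,\bX_t)$.
\end{proof}

\subsection{Convergence}
Let $\mu^n_t$ be the empirical measure of $(X^{\mf,i}_t,\alpha^{\mf,i}_t)_{i\le n}$, and set
\[
\eps_n:=\E\bigg[\bd_2^2(\mu^x_T,\mu^{n,x}_T)+\int_0^T\bd_2^2(\mu_t,\mu^n_t)\,dt\bigg].
\]
Applying \eqref{lln} conditionally on $W^0$, and then dominated convergence, we see that $\eps_n\to0$.

\begin{proof}[Proof of open-loop convergence]
\emph{Step 1: reduction to $\eps_n$.} The $i$-th copy is independent of the other players' initial states and idiosyncratic noises. So \eqref{pontMF} gives
\[
0=D_aL(X^{\mf,i}_t,\alpha^{\mf,i}_t,\mu_t)+\E\bigg[D_xG(X^{\mf,i}_T,\mu^x_T)+\int_t^TD_xL(X^{\mf,i}_s,\alpha^{\mf,i}_s,\mu_s)\,ds\,\Big|\,\cF^N_t\bigg].
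\]
If $\mu$ is replaced by the empirical measure of the other $N-1$ copies, the right-hand side becomes $A^i(\bxi,\balpha^\mf)_t$. Therefore $\|A^i(\bxi,\balpha^\mf)\|^2\le C\eps_{N-1}$. By \eqref{stab}, and because $\bX^\ol_t-\bX^\mf_t=\int_0^t(\balpha^\ol_s-\balpha^\mf_s)ds$,
\begin{equation}\label{step1}
\E\bigg[\sup_{0\le t\le T}|\bX^\ol_t-\bX^\mf_t|^2+\int_0^T|\balpha^\ol_t-\balpha^\mf_t|^2dt\bigg]\le CN\eps_{N-1}.
\end{equation}
Matching the atoms of $\mu^N_t$ and $\mu^\ol_t$ by their labels, we deduce that
\begin{equation}\label{step1b}
\sup_{0\le t\le T}\E\big[\bd_2^2(\mu^{N,x}_t,\mu^{\ol,x}_t)\big]+\E\int_0^T\bd_2^2(\mu^N_t,\mu^\ol_t)\,dt\le C\eps_{N-1}.
\end{equation}

\emph{Step 2: $\mu_t$ lives on a Lipschitz graph.} The functional
\[
\Theta(\rho):=\iint\big(|a-a'|-\Lambda|x-x'|\big)_+\,\rho(dx,da)\,\rho(dx',da')
\]
is $\bd_2$-Lipschitz, and $\Theta(\mu^\ol_t)=0$ by Lemma \ref{lem.feedback}. Using \eqref{step1b},
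\[
\E\int_0^T\Theta(\mu_t)\,dt\le C\,\E\int_0^T\bd_2(\mu_t,\mu^\ol_t)\,dt\le C(\eps_N+\eps_{N-1})^{1/2}\to0 .
\]
The left-hand side does not depend on $N$, so it vanishes. Thus, for a.e.\ $t$ and almost surely,
\begin{equation}\label{graph}
|a-a'|\le\Lambda|x-x'|\qquad\text{for all }(x,a),(x',a')\in\spt\mu_t .
\end{equation}
The atoms of $\mu^n_t$ lie in $\spt\mu_t$. Lifting an optimal coupling of the first marginals to this graph gives
\begin{equation}\label{lift}
\bd_2^2(\mu_t,\mu^n_t)\le(1+\Lambda^2)\,\bd_2^2(\mu^x_t,\mu^{n,x}_t).
\end{equation}

\emph{Step 3: the rate.} Take $(x,a)=(X_t,\alpha_t)$ in \eqref{graph} and integrate in $(x',a')$ against $\mu_t$. This gives $|\alpha_t|\le\Lambda|X_t|+(1+\Lambda)M_2(\mu_t)$. By Gr\"onwall's lemma,
\[
\sup_t|X_t|\le C\big(|\xi|+\sup_t|W_t|+R\big),\qquad R:=\sup_t|W^0_t|+\int_0^TM_2(\mu_t)\,dt .
\]
Here $R$ is a square-integrable function of $W^0$ alone. Since $m\in\cP_p$, it follows that $M_p(\mu^x_t)\le C(1+R)$ for all $t$. Applying \eqref{fg} conditionally on $W^0$, and then \eqref{lift}, we obtain
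\[
\sup_{0\le t\le T}\E\big[\bd_2^2(\mu^x_t,\mu^{n,x}_t)\big]+\eps_n\le Cr_d(n).
\]
As $r_d(N-1)\le Cr_d(N)$, \eqref{step1} gives \eqref{est1}. Then \eqref{step1b} and the triangle inequality give \eqref{est2}.
\end{proof}

\section{The Nash system and closed-loop convergence}\label{sec.cl}

\subsection{The open-loop costs}
With $(\bX,\balpha)$ the solution of the Pontryagin system started from $(t_0,\bx)$, define
\[
\bar u^i(t_0,\bx):=\E\bigg[\int_{t_0}^T\ell^i(\bX_t,\balpha_t)\,dt+g^i(\bX_T)\bigg].
\]
By Lemma \ref{lem.feedback}, $\bX$ is the diffusion with drift $\bar\ba$. By \eqref{taylor}, $\ell^i$ and $g^i$ grow at most quadratically. The Feynman--Kac formula (Lemma \ref{lem.fk}) shows that $\bar u^i$ has quadratic growth and is a classical solution of
\begin{equation}\label{ubar}
\partial_t\bar u^i+\scrD\bar u^i+\bar\ba\cdot D\bar u^i+\ell^i(\bx,\bar\ba)=0,\qquad\bar u^i(T,\cdot)=g^i .
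\end{equation}
This differs from \eqref{nash} only in that $\bar\ba$ is built from $\bv$ instead of $\diag\bar\bu$. The next estimate shows that the two are close.

\begin{proposition}\label{prop.grad}
For all $i,j$, we have $|D_j\bar u^i-\mathbf 1_{i=j}\,v^i|\le C/N$ on $[0,T)\times(\R^d)^N$.
\end{proposition}

\begin{proof}
Let $\bx'$ be obtained from $\bx$ by adding $h\in\R^d$ to $x^j$. Let $\balpha$ and $\balpha'$ be the solutions started from $(t_0,\bx)$ and $(t_0,\bx')$. By \eqref{stab.init}, $\|\Delta\balpha\|\le C|h|$. We claim that also
\begin{equation}\label{l1}
S:=\sum_{k\ne j}\|\Delta\alpha^k\|\le C|h| .
\end{equation}
Define $\bbeta$ by $\beta^j:=\alpha^j$ and $\beta^k:=(\alpha')^k$ for $k\ne j$. The pairs $(\bx,\bbeta)$ and $(\bx',\balpha')$ differ only in their $j$-th components, and $\bA(\bx',\balpha')=0$. So \eqref{Alip} gives $\|A^k(\bx,\bbeta)\|\le C|h|/N$ for $k\ne j$. Since the $j$-th component of $\bbeta-\balpha$ vanishes, \eqref{stab} yields
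\[
\frac{S^2}N\le\|\bbeta-\balpha\|^2\le C\sum_{k\ne j}\langle A^k(\bx,\bbeta),\Delta\alpha^k\rangle\le\frac{C|h|}N\,S,
\]
which proves \eqref{l1}.

Now expand the cost of player $i$ around $(\bX,\balpha)$, using \eqref{taylor} for $\ell^i$ and $g^i$. By \eqref{duality} and $\bA(\bx,\balpha)=0$, the linear terms add up to $v^i(t_0,\bx)\cdot\Delta x^i$. Therefore
\begin{align*}
\big|\bar u^i(t_0,\bx')-\bar u^i(t_0,\bx)-\mathbf 1_{i=j}\,v^i(t_0,\bx)\cdot h\big|
&\le C\big(|h|^2+\|\Delta\alpha^i\|^2\big)+\frac CN\Big(|h|+\sum_k\|\Delta\alpha^k\|\Big)\\
&\le C|h|^2+\frac CN|h| .
\end{align*}
Divide by $|h|$ and let $h\to0$.
\end{proof}

\subsection{Comparison with the Nash system}
Fix an admissible solution $\bu$ of \eqref{nash}, and set
\[
\bw:=\bu-\bar\bu,\qquad\bdelta:=\hat\ba-\bar\ba,\qquad\scrK:=\partial_t+\scrD+\hat\ba\cdot D .
\]
Thus $\bw$ takes values in $\R^N$, and $\partial_t$ aside, $\scrK$ is the generator of $\bX^\cl$.

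\begin{proposition}\label{prop.compare}
We have $|\bw|^2\le C/N$ on $[0,T]\times(\R^d)^N$, and
\[
\E\int_0^T|\bdelta(t,\bX^\cl_t)|^2dt\le\frac CN .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a linear inequality for $|\bw|^2$.} Subtract \eqref{ubar} from \eqref{nash}. Since $\ell^i_a(\bx,\bar\ba)=-v^i$,
\begin{align*}
-\scrK w^i&=\ell^i(\bx,\hat\ba)-\ell^i(\bx,\bar\ba)+\bdelta\cdot D\bar u^i\\
&=\Big[\ell^i(\bx,\hat\ba)-\ell^i(\bx,\bar\ba)-\ell^i_a(\bx,\bar\ba)\cdot\delta^i\Big]+\sum_j\big(D_j\bar u^i-\mathbf 1_{i=j}\,v^i\big)\cdot\delta^j .
\end{align*}
By \eqref{taylor} and Proposition \ref{prop.grad}, $|\scrK w^i|\le C(|\delta^i|^2+N^{-1/2}|\bdelta|)$. Taking the Euclidean norm in $i$,
\begin{equation}\label{Kw}
|\scrK\bw|\le C\big(|\bdelta|^2+|\bdelta|\big).
\end{equation}
On the other hand, Lemma \ref{lem.aN} and Proposition \ref{prop.grad} give
\[
|\bdelta|^2\le C\sum_i|D_iu^i-v^i|^2\le C\Big(|D\bw|^2+\frac1N\Big),\qquad\text{where }|D\bw|^2:=\sum_{i,j}|D_jw^i|^2 .
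\]
So $2|D\bw|^2\ge3\kappa|\bdelta|^2-2/N$ for some $\kappa>0$. By the chain rule, dropping the nonnegative term produced by the common noise,
\[
\scrK|\bw|^2\ge2|D\bw|^2+2\bw\cdot\scrK\bw\ge3\kappa|\bdelta|^2-\frac2N-C|\bw|\big(|\bdelta|^2+|\bdelta|\big).
\]
Young's inequality bounds the last product by $\kappa|\bdelta|^2+K(1+|\bdelta|^2)|\bw|^2$, for some $K\ge2$. Hence
\begin{equation}\label{key}
(\scrK+V)|\bw|^2\ge2\kappa|\bdelta|^2-\frac KN,\qquad V:=K\big(1+|\bdelta|^2\big).
\end{equation}
The constants $\kappa$ and $K$ depend neither on $N$ nor on $\bu$.

\emph{Step 2: the maximum principle.} Let $\theta(t):=(e^{K(T-t)}-1)/N$, and suppose that $N\ge Ke^{KT}/\kappa$. Then $K\theta\le\kappa$, and
\[
(\scrK+V)\theta=-\frac KN+K\theta|\bdelta|^2\le\kappa|\bdelta|^2-\frac KN .
\]
By \eqref{key}, the function $\psi:=|\bw|^2-\theta$ satisfies
\[
(\scrK+V)\psi\ge\kappa|\bdelta|^2\ge0,\qquad\psi(T,\cdot)=0 .
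\]
Since $\bu$ is admissible, $\hat\ba$ and $\bdelta$ have linear growth. So $V$ has quadratic growth, and $\psi$ has polynomial growth. The growth constants may depend on $N$ and $\bu$, which is harmless in the maximum principle (Lemma \ref{lem.mp}). We conclude that $\psi\le0$, which is the first assertion.

It follows that $-\theta(0)\le\psi\le0$ and $\scrK\psi\ge\kappa|\bdelta|^2$. Let $\tau_n:=\inf\{t:|\bX^\cl_t|\ge n\}\wedge(T-1/n)$, for $n>1/T$. It\^o's formula gives
\[
\kappa\,\E\int_0^{\tau_n}|\bdelta(t,\bX^\cl_t)|^2dt\le\E\big[\psi(\tau_n,\bX^\cl_{\tau_n})-\psi(0,\bxi)\big]\le\theta(0)\le\frac{e^{KT}}N .
\]
Letting $n\to\infty$ proves the second assertion.
\end{proof}

\begin{proof}[Proof of closed-loop convergence]
By Lemma \ref{lem.feedback}, $\balpha^\ol_t=\bar\ba(t,\bX^\ol_t)$, and so
\[
|\balpha^\cl_t-\balpha^\ol_t|\le|\bdelta(t,\bX^\cl_t)|+\Lambda|\bX^\cl_t-\bX^\ol_t| .
\]
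Since $\bX^\cl_t-\bX^\ol_t=\int_0^t(\balpha^\cl_s-\balpha^\ol_s)ds$, Gr\"onwall's lemma yields
\[
\sup_{0\le t\le T}|\bX^\cl_t-\bX^\ol_t|^2+\int_0^T|\balpha^\cl_t-\balpha^\ol_t|^2dt\le C\int_0^T|\bdelta(t,\bX^\cl_t)|^2dt .
\]
Proposition \ref{prop.compare} now gives \eqref{est3}. Matching atoms as in \eqref{step1b}, we see that replacing $\mu^\ol$ by $\mu^\cl$ in \eqref{est2} costs at most $C/N^2$, up to a factor $2$. This gives \eqref{est4} and completes the proof of Theorem \ref{thm.main}.
\end{proof}

\appendix

\section{Well-posedness in the mean field limit}

\begin{proposition}\label{prop.MF}
The system \eqref{pontMF} has a unique square-integrable solution.
\end{proposition}

\begin{proof}
For a square-integrable progressive control $\alpha$ on $\Omega^1$, let $X$ be its state process and $\mu_t:=\cL^0(X_t,\alpha_t)$. By martingale representation, solutions of \eqref{pontMF} correspond to zeros of
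\[
A^\mf(\alpha)_t:=D_aL(X_t,\alpha_t,\mu_t)+\E\bigg[D_xG(X_T,\mu^x_T)+\int_t^TD_xL(X_s,\alpha_s,\mu_s)\,ds\,\Big|\,\cF^1_t\bigg].
\]
Take two controls and freeze $W^0$. Then $(X_t,\alpha_t)$ and $(X'_t,\alpha'_t)$ are random variables with laws $\mu_t$ and $\mu'_t$. Hence $\E\,\bd_2^2(\mu_t,\mu'_t)\le\E[|\Delta X_t|^2+|\Delta\alpha_t|^2]$ and $\E\,\bd_2^2(\mu^x_T,(\mu'_T)^x)\le\E|\Delta X_T|^2$, so $A^\mf$ is Lipschitz. For the same reason we may apply Assumption \ref{assump.mon} with $W^0$ frozen, and then integrate. As in \eqref{duality}, and using $\E|\Delta X_t|^2\le t\|\Delta\alpha\|^2$,
\[
\langle\Delta A^\mf,\Delta\alpha\rangle=\E\bigg[\int_0^T\Delta D_{(x,a)}L\cdot(\Delta X_t,\Delta\alpha_t)\,dt+\Delta D_xG\cdot\Delta X_T\bigg]\ge\rC_\dis\|\Delta\alpha\|^2 .
\]
Lemma \ref{lem.zar} concludes the proof.
\end{proof}

\section{Two facts about linear parabolic equations}

Here $N$ is fixed, $Q:=[0,T]\times(\R^d)^N$, and $\scrK:=\partial_t+\scrD+\bb\cdot D$ for a given drift $\bb$. The operator $\scrD$ has constant coefficients and is uniformly elliptic. Both lemmas are classical, and we recall their proofs.

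\begin{lemma}\label{lem.fk}
Let $\bb$ and $f$ be locally H\"older on $Q$, with $\bb$ Lipschitz in $\bx$ uniformly in $t$. Let $g$ be continuous, and suppose that $f$ and $g$ have quadratic growth. Let $\bX$ solve $d\bX_s=\bb(s,\bX_s)ds+d\bB_s$ with $\bX_t=\bx$. Then
\[
\phi(t,\bx):=\E\bigg[\int_t^Tf(s,\bX_s)\,ds+g(\bX_T)\bigg]
\]
has quadratic growth and is a classical solution of $\scrK\phi+f=0$, $\phi(T,\cdot)=g$.
\end{lemma}

\begin{proof}
Continuity and growth follow from the usual estimates for SDEs with Lipschitz coefficients. Consider a cylinder $[0,T)\times\{|\bx|<R\}$. For a uniformly parabolic equation with H\"older coefficients and source, the Dirichlet problem in such a cylinder with continuous boundary data has a $C^{1,2}$ solution that is continuous up to the boundary \cite[Chapter 3, Section 4]{Fri}. Let $\tilde\phi$ be the solution with data $\phi$, and let $\tau\le T$ be the exit time from the cylinder. By It\^o's formula, $\tilde\phi(t,\bx)=\E[\int_t^\tau f(s,\bX_s)ds+\phi(\tau,\bX_\tau)]$. By the strong Markov property, this equals $\phi(t,\bx)$.
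\end{proof}

\begin{lemma}[{cf.\ \cite[Chapter 2, Section 4]{Fri}}]\label{lem.mp}
Suppose that $|\bb|\le M(1+|\bx|)$ and $0\le V\le M(1+|\bx|^2)$ for some $M$. If $\psi$ is classical, has polynomial growth, and satisfies $(\scrK+V)\psi\ge0$ and $\psi(T,\cdot)\le0$, then $\psi\le0$ on $Q$.
\end{lemma}

\begin{proof}
Let $h(t,\bx):=\exp\big(e^{\lambda(T-t)}(1+|\bx|^2)\big)$. On the strip $Q\cap\{t\ge T-1/\lambda\}$ we have $1\le e^{\lambda(T-t)}\le e$, so
\[
(\scrK+V)h\le(M'-\lambda)(1+|\bx|^2)\,h
\]
with $M'$ independent of $\lambda$. Fix $\lambda>M'$, and suppose that $\psi$ is positive somewhere on the strip. As $\psi/h\to0$ at infinity, $\psi/h$ attains a maximum $\gamma>0$ on the strip, at a point with $t<T$. At that point $\psi-\gamma h$ has the maximum value $0$, which forces $(\scrK+V)(\psi-\gamma h)\le0$. This contradicts $(\scrK+V)\psi\ge0>(\scrK+V)h$. So $\psi\le0$ on the strip, and finitely many strips of the same width cover $Q$.
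\end{proof}

\end{document}
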